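\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}[remark]{Definition}

\title{The uncover coalescent and its entrance boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the vertices of a random labeled tree are uncovered in the order of their labels, any number of clusters can merge in one step, and it was left open which coalescent describes this process. We show that the clusters form a Markov chain: one cluster is picked with size bias, and each of the others joins it independently. This rule generates a family of additive coalescents with multiple mergers, indexed by closed subsets $R$ of the half-line. Our main result determines the entrance boundary of every member of the family. Nontrivial eternal versions exist if and only if the lengths of the gaps of $R$ are square-summable, and in that case we classify them all. For $R=[0,\infty)$ this is a theorem of Aldous and Pitman. Up to scaling, the nontrivial extreme eternal versions are exactly the limits of uncover processes of weighted random trees. As an application, we identify the time reversal of Miermont's fragmentation of the stable tree as an explicit coalescent.
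\end{abstract}

\maketitle

\section{Introduction}

Take a tree with vertices $1,\dots,n$ and reveal them in increasing order, an edge becoming visible as soon as both of its ends are. The visible graph is a forest whose components, the \emph{clusters}, merge as time goes on. For a uniformly random tree, this \emph{uncover process} was introduced by Hackl, Panholzer and Wagner~\cite{HPW}. They found the fluctuations of the number of visible edges, the law of the cluster of a given vertex, and a phase transition for the largest cluster when about $\sqrt n$ vertices are still covered. Janson~\cite{Janson} extended the first of these results to general graphs.

The motivation came from coalescent theory. If the \emph{edges} of a uniform tree are uncovered in random order, one obtains the additive coalescent, in which clusters of masses $x$ and $y$ merge at rate $x+y$ \cite{PitmanForests}. Three results make the theory of that process unusually complete. Large trees lead to a version that starts at time $-\infty$ \cite{EP}; this version is the time reversal of a fragmentation of the Brownian tree \cite{AP98}; and all such \emph{eternal} versions are known \cite{AP00,Bertoin01}. Uncovering a \emph{vertex} can merge many clusters at once. The $\Lambda$-coalescents \cite{PitmanLambda,Sagitov} allow multiple mergers but ignore masses, and the authors of~\cite{HPW} point out that they know of no coalescent that captures their process. We identify this coalescent and establish counterparts of all three results.

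The closest earlier work is the following. Our encoding of clusters by bridges with exchangeable increments goes back, for binary mergers, to Bertoin~\cite{Bertoin00,Bertoin01} and to Chassaing and Louchard~\cite{CL}. Bertoin and Miermont~\cite{BM} used it for caravans parking on a circle, a model that turns out to have the same law as the uncover process. Their limits, for caravans of independent and identically distributed lengths, are binary additive coalescents. Baur~\cite{Baur} studied a ternary coalescent, again with a binary limit. In the direction of fragmentation, the removal of vertices was studied by Miermont~\cite{Miermont} for stable trees and by Broutin and Wang~\cite{BW} for weighted and inhomogeneous trees. Time reversal turns a fragmentation into a coalescent only in special cases, see \cite[Section~7]{BertoinSurvey}, and to our knowledge no coalescent dual to Miermont's process has been described.

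\subparagraph{Overview.}
In Section~\ref{sec:chain} we find the transition rule of the uncover process (Theorem~\ref{thm:chain}). Section~\ref{sec:family} extends it to an $R$-coalescent for every closed unbounded set $R\subseteq[0,\infty)$ containing $0$. Gaps of $R$ produce multiple mergers, and intervals of $R$ produce binary additive mergers.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:boundary}. If the squared gap lengths of $R$ have infinite sum, the only eternal $R$-coalescent is a single block. Otherwise, the nontrivial extreme eternal versions are in bijection with the pairs $(\sigma,\beta)$, where $\sigma\ge0$ and $\beta$ is a non-increasing, non-negative sequence in $\ell^2$, and every eternal version is a unique mixture of extreme ones.

In Section~\ref{sec:limits} we show that these processes are the scaling limits of uncover processes, both for weighted trees and for trees with given degrees. Section~\ref{sec:stable} treats the time reversal of the stable fragmentation.

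\subparagraph{Notation.}
We write $[n]=\{1,\dots,n\}$. The state space is
\[
\cS=\Bigl\{x=(x_1\ge x_2\ge\dots\ge0):\ \textstyle\sum_{i\ge1}x_i\le1\Bigr\},
\]
which is compact in the supremum norm. The positive $x_i$ are the \emph{blocks} of $x$, and $x_0=1-\sum_{i\ge 1}x_i$ is its \emph{dust}. We put $\one=(1,0,0,\dots)$. The letters $U$, $V$, $\xi$, with or without indices, denote independent uniform variables on $(0,1)$. The function
\[
\chi_U(u)=\floor{u-U}+1-u
\]
has period $1$ and equals $1_{\{U\le u\}}-u$ on $[0,1]$. Convergence of processes indexed by levels is always meant in the sense of finite-dimensional distributions.

\section{The transition rule}\label{sec:chain}

We begin with the merging step from which everything else is built.

\begin{definition}
For $q\in[0,1]$, the Markov kernel $K_q$ on $\cS$ acts on $x$ as follows. Block $i$ is the \emph{leader} with probability $x_i$, and with probability $x_0$ there is no leader. Every other block is a \emph{follower} with probability $q$, independently. The leader, the followers and a fraction $q$ of the dust are merged into one block.
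\end{definition}

It costs nothing to allow weights. Let $p_1,\dots,p_n>0$ have sum $1$, where $n\ge2$. The \emph{$p$-tree} is the random tree $T$ on $[n]$ with
\[
\P(T=\tau)=\prod_{v\in[n]}p_v^{\deg_\tau(v)-1}.
\]
For $p_v=1/n$ it is the uniform tree. The mass of a cluster is the sum of the weights of its vertices, and $d_k=\sum_{v>k}p_v$ is the mass still covered after $k$ steps.

\begin{theorem}\label{thm:chain}
The ranked cluster masses in the uncover process of the $p$-tree form a Markov chain on $\cS$. It starts from pure dust, and the step from $k$ to $k+1$ has kernel $K_q$ with $q=p_{k+1}/d_k$.
\end{theorem}

\begin{proof}
We construct random forests $F_k$ on $[k]$, starting with the empty forest. Given $F_k$, sample a vertex from $p$. If it lies in $[k]$, join it to $k+1$. Independently for every other cluster, with probability $q$, join $k+1$ to a vertex of that cluster chosen proportionally to $p$. The cluster masses then evolve by $K_q$, because the dust is $d_k$ and $qd_k=p_{k+1}$.

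For a forest $F$ on $[k]$ with cluster masses $x_1,\dots,x_\ell$, put
\[
w_k(F)=d_k^{\ell-1}\prod_{i=1}^{\ell}x_i\prod_{v\in[k]}p_v^{\deg_F(v)-1},
\]
with $0^0=1$. We claim that $\P(F_k=F)=w_k(F)$, which is true for $k=0$. Let $F'$ arise from $F$ by joining $k+1$ to vertices $v_1,\dots,v_a$ of distinct clusters, numbered $1,\dots,a$. The sampled vertex is either covered or one of the $v_j$, so the transition probability from $F$ to $F'$ is
\[
\Bigl(d_k+\sum_{j=1}^a\frac{x_j}{q}\Bigr)(1-q)^{\ell-a}\prod_{i=1}^a\frac{qp_{v_i}}{x_i}
=\Bigl(p_{k+1}+\sum_{j=1}^ax_j\Bigr)q^{a-1}(1-q)^{\ell-a}\prod_{i=1}^a\frac{p_{v_i}}{x_i}.
\]
Since $1-q=d_{k+1}/d_k$, this equals $w_{k+1}(F')/w_k(F)$, and the claim follows by induction. For $k=n$ it says that $F_n$ is the $p$-tree. By construction, $F_k$ is the subgraph of $F_n$ induced by $[k]$.
\end{proof}

\begin{remark}
For the uniform tree with $d$ vertices still covered, the rule reads as follows. The new vertex absorbs the cluster of a uniformly chosen vertex, if that vertex is uncovered, and it absorbs each other cluster with probability $1/d$.
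\end{remark}

\section{Additive coalescents with multiple mergers}\label{sec:family}

The kernel $K_q$ multiplies the dust by $1-q$. This suggests using a decreasing \emph{level} as the time parameter, a step from level $s$ to level $t<s$ being made with $q=1-t/s$.

\begin{definition}
A \emph{level set} is a closed unbounded set $R\subseteq[0,\infty)$ that contains $0$. Its \emph{gaps} are the components $I$ of $[0,\infty)\setminus R$, and $|I|$ is the length of $I$. We write $R^*=R\setminus\{0\}$.
\end{definition}

\begin{theorem}\label{thm:kernels}
Let $R$ be a level set and let $t<s$ be in $R^*$. Let $R_n$ be finite sets with minimum $t$ and maximum $s$ that converge to $R\cap[t,s]$ in the Hausdorff metric. Starting from $x\in\cS$, apply $K_{1-r'/r}$ for all consecutive elements $r>r'$ of $R_n$, from the top down. The resulting law converges to a limit $P^R_{s,t}(x,\cdot)$ that does not depend on the choice of the $R_n$. The kernels $P^R_{s,t}$ satisfy the Chapman--Kolmogorov equations.
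\end{theorem}

A Markov process that runs downwards through $R^*$ with these kernels will be called an \emph{$R$-coalescent}.

\begin{remark}\label{rem:lambda}
If there are $\ell$ blocks and no dust, then $K_q$ merges exactly a given set $M$ of $a\ge2$ blocks with probability
\[
q^{a-1}(1-q)^{\ell-a}\sum_{i\in M}x_i .
\]
Letting $q\to0$, we see that on such states $P^R_{s,t}$ is the additive coalescent run for time $\log(s/t)$ whenever $[t,s]\subseteq R$.

The formula also shows that the family is a natural one. Suppose that any $a$ out of $\ell$ blocks are to merge at rate $\lambda_{\ell,a}$ times their total mass, and that adding a block of mass zero is not to affect the others. Then $\lambda_{\ell,a}=\lambda_{\ell+1,a}+\lambda_{\ell+1,a+1}$, so $\lambda_{\ell,a}=\int q^{a-2}(1-q)^{\ell-a}\Lambda(dq)$ for a finite measure $\Lambda$ on $[0,1]$, by~\cite{PitmanLambda}. These are the rates obtained by applying $K_q$ at rate $q^{-1}\Lambda(dq)$, with additive mergers at speed $\Lambda(\{0\})$ in between.
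\end{remark}

\subsection{Parking on a circle}

Theorem~\ref{thm:kernels} will follow from a pathwise construction. A \emph{profile of level $s$} is a right-continuous function $H\colon\R\to\R$ with left limits such that $H(u+1)=H(u)+s$. For $s>0$ we put
\[
\overline H(u)=\sup_{w\le u}H(w).
\]
Let $\mu(H)$ be the image of Lebesgue measure on $[0,1)$ under $\overline H$, viewed on the circle $\R/s\Z$. Let $X(H)\in\cS$ list the atoms of $\mu(H)$, that is, the lengths of the intervals of constancy of $\overline H$ in one period.

A \emph{load} is a non-decreasing profile. If $A$ is a load of level less than $s$, then
\begin{equation}\label{eq:abelian}
\overline{H-A}=\overline{\overline H-A},
\end{equation}
because $H\le\overline H$ and $\overline H(w)-A(w)\le\sup_{w'\le w}(H(w')-A(w'))$. In particular, subtracting a load can only enlarge the intervals of constancy.

For $x\in\cS$ we define
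\[
F_x(v)=v+\sum_{i\ge1}x_i\chi_{V_i}(v),\qquad J_{x,s}(u)=s\inf\{v:F_x(v)>u\}.
\]
Then $J_{x,s}$ is a non-decreasing profile of level $s$. The measure $\mu(J_{x,s})$ has atoms $x_i$ at independent uniform positions, and it spreads the dust evenly over the circle. The next definition singles out the profiles that look like this.

\begin{definition}
For a random profile $H$ of level $s>0$, put $Z_i=V+\overline H(\xi_i)/s\in\R/\Z$, where $V,\xi_1,\xi_2,\dots$ are independent of everything else. Let $\Pi$ be the partition of the positive integers given by equality of the $Z_i$. We call $H$ \emph{scattered given} a random variable $Y$ if, conditionally on $(Y,\Pi)$, the classes of $\Pi$ occupy independent uniform positions. If $Y$ is constant, we just say \emph{scattered}.
\end{definition}

By the law of large numbers, an equivalent condition is this: given $Y$ and $X(H)=x$, a uniform rotation of $\mu(H)$ is distributed as $\mu(J_{x,s})$.

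\begin{lemma}\label{lem:step}
Let $H$ have level $s$ and be scattered given $Y$. Let $0<g<s$ and $A(u)=g\floor{u-U}$, with $U$ independent of $(H,Y)$. Given $Y$ and $X(H)=x$, the law of $X(H-A)$ is $K_{g/s}(x,\cdot)$. Moreover, $H-A$ is scattered given $(Y,X(H))$.
\end{lemma}

\begin{proof}
Almost surely $\overline H$ is continuous at $U$. With $z=\overline H(U)$, identity~\eqref{eq:abelian} gives
\[
\overline{H-A}(u)=\max\bigl(z+g,\overline H(u)\bigr)\qquad\text{for }U\le u<U+1 .
\]
Thus $\mu(H-A)$ arises from $\mu(H)$ by collapsing the arc $[z,z+g]$ to a point. The point $z$ is a sample from $\mu(H)$, which selects the leader. Relative to $z$, the other atoms have independent uniform positions. Each of them falls into the arc with probability $g/s$, and the arc contains the fraction $g/s$ of the dust. The atoms outside the arc are independent and uniform on the rest of the circle.
\end{proof}

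In general, $X(H)$ is not a continuous function of $H$, since two nearby atoms may fuse in a limit. For scattered profiles this does not happen.

\begin{lemma}\label{lem:limit}
Let $H_n$ and $H$ be random profiles with levels $s_n\to s>0$, and suppose that $\overline H_n(u)\to\overline H(u)$ in probability for every $u$.
\begin{enumerate}
\item[(a)] If the samples of $H_n$ satisfy $\P(0<\operatorname{dist}(Z^n_1,Z^n_2)<\varepsilon)\le4\varepsilon$ for all $n$ and $\varepsilon$, then $X(H_n)\to X(H)$ in probability.
\item[(b)] If $H_n$ is scattered given $Y_n$, and $Y_n\to Y$ in probability, then (a) applies and $H$ is scattered given $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the same $V$ and $\xi_i$ for all profiles, so that $Z_i^n\to Z_i$ in probability. If $Z_i\ne Z_j$, then $Z_i^n\ne Z_j^n$ with probability tending to $1$. If $Z_i=Z_j$, then the hypothesis of (a) forces $Z_i^n=Z_j^n$ with probability tending to $1$. So for each $N$, the restrictions of $\Pi_n$ to $[N]$ converge in probability to that of $\Pi$. The ranked class frequencies among $N$ samples approximate the ranked atoms with an expected error $O(N^{-1/2})$ in the supremum norm, uniformly over all measures. This proves (a).

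In (b), the probability in (a) is at most $2\varepsilon$. Given $Y_n$ and the restriction of $\Pi_n$ to $[N]$, the classes have independent uniform positions. This property passes to the limit for every $N$.
\end{proof}

We now attach a variable $U_I$ to every gap $I$ of a level set $R$. For $t\le s$ in $R^*$ we define
\[
A_{t,s}(u)=(s-t)u+\sum_{I\subseteq(t,s)}|I|\,\chi_{U_I}(u).
\]
This is a load of level $s-t$ with stationary increments, and $A_{r,t}+A_{t,s}=A_{r,s}$. It places a point load $|I|$ at a uniform position for each gap, and spreads the remainder evenly.

Loads depend continuously on the level set. Indeed, Doob's inequality for the martingale $\chi_U(u)/(1-u)$ on $[0,1/2]$, together with symmetry, gives a constant $C$ such that
\begin{equation}\label{eq:doob}
\E\norm[\Big]{\sum_i y_i\chi_{U_i}}_\infty^2\le C\sum_i y_i^2
\end{equation}
for all real $y\in\ell^2$. Suppose that $t_n,s_n\in R_n$ and that the closed sets $R_n\cap[t_n,s_n]$ converge to $R\cap[t,s]$ in the Hausdorff metric. Every gap of the limit is a limit of gaps, and the largest of the remaining gaps tends to zero. The matched gap lengths therefore converge uniformly. As their sums are bounded, they converge in $\ell^2$. Giving matched gaps the same $U_I$, we obtain from~\eqref{eq:doob} that
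\begin{equation}\label{eq:loads}
A^{R_n}_{t_n,s_n}\to A^R_{t,s}\quad\text{locally uniformly, in probability.}
\end{equation}

\begin{lemma}\label{lem:markov}
Let $s_0>\dots>s_r$ be in $R^*$. Let $H$ be a scattered profile of level $s_0$, independent of the $U_I$ with $I\subseteq(0,s_0)$. Then the profiles $H_j=H-A_{s_j,s_0}$ are scattered, and $X(H_0),\dots,X(H_r)$ is a Markov chain. Its kernel from level $s$ to level $t$ maps $x$ to the law of $X(J_{x,s}-A_{t,s})$.
\end{lemma}

\begin{proof}
We claim that $H_j$ is scattered given $X(H_0),\dots,X(H_{j-1})$. If $R\cap[s_r,s_0]$ is finite, this follows by applying Lemma~\ref{lem:step} gap by gap. In general, approximate this set by finite sets that contain all the $s_j$, and use~\eqref{eq:loads} and Lemma~\ref{lem:limit}.

The rotation class of $\mu(H_j)$ determines $\overline H_j$ up to a shift of the argument and an additive constant. The next load is independent of the past and has stationary increments. By~\eqref{eq:abelian}, the conditional law of $X(H_{j+1})$ is therefore the one stated.
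\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
Define $P^R_{s,t}(x,\cdot)$ as the law of $X(J_{x,s}-A_{t,s})$. For a finite set of levels, this is the stated product of kernels by Lemma~\ref{lem:step}. Convergence follows from~\eqref{eq:loads} and Lemma~\ref{lem:limit}, and the Chapman--Kolmogorov equations follow from Lemma~\ref{lem:markov}.
\end{proof}

In the model of~\cite{BM}, caravans of lengths $p_1,p_2,\dots$ arrive at uniform points $U_1,U_2,\dots$ of a circle of length $1$, and each fills the first free space in the clockwise direction. After $k$ arrivals, the occupied arcs are the intervals of constancy of the running supremum of $u-\sum_{v\le k}p_v\floor{u-U_v}$. Theorem~\ref{thm:chain} and Lemma~\ref{lem:step} thus give the following.

\begin{corollary}\label{cor:caravans}
The cluster masses in the uncover process of the $p$-tree have the same law, as a process, as the lengths of the occupied arcs when caravans of lengths $p_1,\dots,p_n$ park on the unit circle.
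\end{corollary}

We also record that a macroscopic block soon absorbs everything.

\begin{lemma}\label{lem:absorb}
An $R$-coalescent started from $x$ at level $s$ satisfies $\E(1-X_1(t))\le(t/s)^{x_1}$ for all $t\le s$ in $R^*$.
\end{lemma}

\begin{proof}
Follow the block that contains the largest initial block. Its mass $y$ is always at least $x_1$. Under $K_q$, any other piece of mass joins it with probability at least $yq+(1-y)q^2$. The expected mass outside it is therefore multiplied by at most
\[
(1-q)\bigl(1+(1-y)q\bigr)\le(1-q)^{y}\le(1-q)^{x_1}.
\]
This proves the bound for finite sets of levels, and Theorem~\ref{thm:kernels} gives the general case.
\end{proof}

\section{The entrance boundary}\label{sec:boundary}

An $R$-coalescent is \emph{eternal} if it is defined on all of $R^*$, so that it starts at level $\infty$. The process that is constantly equal to $\one$ is eternal, and we call it \emph{trivial}.

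To describe the other eternal versions, let $\Theta$ be the set of pairs $\theta=(\sigma,\beta)$ with $\sigma\ge0$, $\beta_1\ge\beta_2\ge\dots\ge0$ and
\[
\norm\theta^2\coloneqq\sigma^2+\sum_i\beta_i^2<\infty .
\]
We say that $\theta_n\to\theta$ if the norms converge and each coordinate $\beta_i$ converges. Equivalently, the finite measures $\sigma^2\delta_0+\sum_i\beta_i^2\delta_{\beta_i}$ converge weakly. Bounded sets are relatively compact, and $\overline\Theta=\Theta\cup\{\infty\}$ denotes the one-point compactification. With $W$ an independent standard Brownian bridge, extended periodically, put
\[
b_\theta=\sigma W+\sum_i\beta_i\chi_{U_i}.
\]
We use the following results of Kallenberg~\cite{Kallenberg}.
\begin{itemize}
\item The series converges uniformly almost surely, and $\theta$ is a measurable function of the path $b_\theta$ (through its jumps and its quadratic variation).
\item Every bridge from $0$ to $0$ on $[0,1]$ with exchangeable increments, c\`adl\`ag paths and no downward jumps is a mixture of the $b_\theta$.
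\item If $\theta_n\to\theta$, then $b_{\theta_n}\to b_\theta$ in distribution in the Skorokhod topology. In terms of the measures above, this remains true if the $b_{\theta_n}$ have jumps of both signs.
\end{itemize}

Suppose that $\sum_I|I|^2<\infty$, the sum being over all gaps of $R$. For $\theta\in\Theta$ and $s\in R^*$, define
\begin{equation}\label{eq:eternal}
H_s(u)=su-b_\theta(u)-B_s(u),\qquad B_s=\sum_{I\subseteq(s,\infty)}|I|\,\chi_{U_I}.
\end{equation}
Let $\bP_{R,\theta}$ be the law of $(X(H_s))_{s\in R^*}$, and let $\bP_{R,\infty}$ be the law of the trivial process.

\begin{theorem}\label{thm:main}
Let $R$ be a level set.
\begin{enumerate}
\item[(a)] If $\sum_I|I|^2=\infty$, then every eternal $R$-coalescent is trivial.
\item[(b)] If $\sum_I|I|^2<\infty$, then the map
\[
\nu\mapsto\int_{\overline\Theta}\bP_{R,\theta}\,\nu(d\theta)
\]
is a bijection from the probability measures on $\overline\Theta$ to the laws of eternal $R$-coalescents. In particular, the extreme laws are exactly the $\bP_{R,\theta}$.
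\item[(c)] In case (b), let $X$ be an eternal $R$-coalescent. Along any sequence $s\to\infty$ in $R$, the point $(0,sX(s))\in\Theta$ converges almost surely in $\overline\Theta$. Its limit $\theta^*$ has law $\nu$, and given $\theta^*$ the law of $X$ is $\bP_{R,\theta^*}$.
\end{enumerate}
\end{theorem}

For $R=[0,\infty)$ and states without dust, this is the classification of Aldous and Pitman~\cite{AP00}, in the form given by Bertoin~\cite{Bertoin01}. We do not use their theorem. As in their work, the task is to find all limits of processes started at higher and higher levels. We need two lemmas for this, and a notion of convergence that suits running suprema.

Let $H_n$ and $H$ be profiles, where $H$ has no upward jumps. We write $H_n\rightsquigarrow H$ if $H_n(u)\to H(u)$ outside a countable set, and $\limsup H_n(u_n)\le H(u-)$ whenever $u_n\to u$. This convergence is preserved by sums and is implied by Skorokhod convergence on compact intervals. For $a<c$ it yields
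\begin{equation}\label{eq:sups}
\limsup_n\,\sup_{[a,c]}H_n\le\sup_{a\le w\le c}H(w-),\qquad
\liminf_n\,\sup_{[a,c]}H_n\ge\sup_{a<w<c}H(w).
\end{equation}
If the levels are positive, then the supremum defining $\overline H(u)$ may be restricted to $[u-1,u]$. Hence $H_n\rightsquigarrow H$ implies $\overline H_n\to\overline H$ pointwise.

We apply this to $J_{x,s}$. Note that $F_x(v)-v$ is the bridge $b_{(0,x)}(v)$, which we abbreviate to $b_x(v)$. With $v=J_{x,s}(u)/s$ we have $F_x(v-)\le u\le F_x(v)$, so that
\[
b_x(v-)\le u-J_{x,s}(u)/s\le b_x(v),\qquad |u-v|\le\norm{b_x}_\infty .
\]
Consequently, if $\norm{b_{x_n}}_\infty\to0$ and $a_nb_{x_n}\to b$ in the Skorokhod topology for some $a_n>0$, then
\begin{equation}\label{eq:inverse}
a_n\bigl(J_{x_n,s_n}(u)/s_n-u\bigr)\rightsquigarrow-b(u).
\end{equation}

\begin{lemma}\label{lem:high}
Let $s_n\to\infty$ in $R$, and let $X^n$ be the $R$-coalescent started from $x_n\in\cS$ at level $s_n$.
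\begin{enumerate}
\item[(a)] If $\sum_I|I|^2<\infty$ and $(0,s_nx_n)\to\theta\in\Theta$, then the law of $X^n$ converges to $\bP_{R,\theta}$. Moreover, every $\bP_{R,\theta}$ is the law of an eternal $R$-coalescent, and the profiles~\eqref{eq:eternal} are scattered.
\item[(b)] If $\sum_I|I|^2=\infty$ or $s_n\norm{x_n}_2\to\infty$, then $X^n(s)\to\one$ in probability for every $s\in R^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:markov}, we may take $X^n(s)=X(H^n_s)$ with the scattered profiles
\begin{equation}\label{eq:Hn}
H^n_s(u)=J_{x_n,s_n}(u)-A_{s,s_n}(u)
=su+s_n\Bigl(\frac{J_{x_n,s_n}(u)}{s_n}-u\Bigr)-\sum_{I\subseteq(s,s_n)}|I|\,\chi_{U_I}(u).
\end{equation}
It suffices to prove each convergence along a subsequence of any given subsequence. We use Skorokhod's representation theorem freely.

(a) By Kallenberg's theorem we may assume that $s_nb_{x_n}\to b_\theta$ almost surely, independently of the $U_I$. By~\eqref{eq:doob} we may assume that the last sum in~\eqref{eq:Hn} converges uniformly to $B_s$. Then~\eqref{eq:inverse} gives $H^n_s\rightsquigarrow H_s$. Lemma~\ref{lem:limit} shows that $X^n(s)\to X(H_s)$ in probability at every level $s$, and that $H_s$ is scattered.

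Every $\theta=(\sigma,\beta)$ occurs as such a limit: let $s_nx_n$ consist of $\beta_1,\dots,\beta_n$ and $n$ copies of $\sigma/\sqrt n$, with $s_n$ large enough. Since $H_t=H_s-A_{t,s}$ for $t<s$, Lemma~\ref{lem:markov} shows that $\bP_{R,\theta}$ is the law of an eternal $R$-coalescent.

(b) If the largest block of $x_n$ stays bounded away from $0$, the claim follows from Lemma~\ref{lem:absorb}. So assume that it tends to $0$. Then $\norm{x_n}_2\to0$, and by~\eqref{eq:doob} we may assume that $\norm{b_{x_n}}_\infty\to0$. By hypothesis,
\[
N_n^2\coloneqq s_n^2\norm{x_n}_2^2+\sum_{I\subseteq(s,s_n)}|I|^2\to\infty .
\]
After division by $N_n$, the bridge $s_nb_{x_n}$ and the last sum in~\eqref{eq:Hn} have bounded parameters. Along a subsequence they converge to independent bridges, whose sum $e$ is distributed as $b_\theta$ for some $\theta$ with $\norm\theta=1$. Thus we may assume that
\[
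G_n\coloneqq H^n_s/N_n\rightsquigarrow-e .
\]

Consider the profiles $G^\varepsilon(u)=\varepsilon u-e(u)$ for $\varepsilon>0$. By (a), they define an eternal coalescent with level set $[0,\infty)$. The function $G^1$ is not monotone, since it has a downward jump or a Brownian part. Hence $X(G^1)$ has a block of positive mass, and Lemma~\ref{lem:absorb} shows that $X(G^\varepsilon)\to\one$ in probability as $\varepsilon\to0$.

Take two independent uniform points of $\R/\Z$. Almost surely, for some $\varepsilon>0$, they have representatives $\xi<\xi'$ in the interior of one maximal interval of constancy of $\overline{G^\varepsilon}$. Let $a$ be the left endpoint of this interval. As $G^\varepsilon$ has no upward jumps, the constant value is $G^\varepsilon(a-)$. For $\xi\le w\le\xi'$ we therefore have $G^\varepsilon(w-)\le G^\varepsilon(a-)$, which implies
\[
-e(w-)\le-e(a-)-\varepsilon(\xi-a).
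\]
By~\eqref{eq:sups}, for all large $n$,
\[
\sup_{[\xi,\xi']}G_n<\sup_{[a-1,a]}G_n ,
\]
and hence $\overline G_n(\xi)=\overline G_n(\xi')$. So two uniform points lie in the same block of $X^n(s)$ with probability tending to $1$. This means that $\E\sum_iX^n_i(s)^2\to1$, and the claim follows.
\end{proof}

The second lemma shows that the parameter can be read off from the process.

\begin{lemma}\label{lem:recover}
Let $\sum_I|I|^2<\infty$ and $\theta\in\overline\Theta$. Under $\bP_{R,\theta}$, we have $(0,sX(s))\to\theta$ in probability as $s\to\infty$ in $R$.
\end{lemma}

\begin{proof}
This is clear for $\theta=\infty$. Otherwise, put $e_s=b_\theta+B_s$. By~\eqref{eq:doob}, $e_s\to b_\theta$ uniformly in probability. Let
\[
G_s(v)=\inf\{u:\overline H_s(u)>s(v+V)\}.
\]
Then $G_s(v)-G_s(0)$ is the distribution function of $\mu(H_s)$, rotated uniformly and rescaled to the unit circle. Since $H_s$ is scattered, the process
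\[
D_s(v)=s\bigl(G_s(v)-G_s(0)-v\bigr)
\]
is distributed, given $X(s)$, as the bridge with parameter $(0,sX(s))$.

As $H_s$ is right-continuous and has no upward jumps, $H_s(G_s(v))=s(v+V)$. In view of~\eqref{eq:eternal}, this says that
\[
G_s(v)=v+V+e_s(G_s(v))/s,\qquad D_s(v)=e_s(G_s(v))-e_s(G_s(0)).
\]
Hence the variables $\norm{D_s}_\infty$ are tight. Also, the finite-dimensional distributions of $D_s$ converge to those of $b_\theta(V+\cdot)-b_\theta(V)$, which has the same law as $b_\theta$.

Let $\theta'$ be a subsequential limit in distribution of $(0,sX(s))$ in $\overline\Theta$. If $\norm{\theta_n}\to\infty$, then $\norm{b_{\theta_n}}_\infty\to\infty$ in probability, because every subsequential limit of $b_{\theta_n}/\norm{\theta_n}$ is almost surely nonzero. Tightness of $\norm{D_s}_\infty$ therefore gives $\theta'\in\Theta$ almost surely. By Kallenberg's theorem, $D_s$ converges along the subsequence to the mixture $b_{\theta'}$, which must have the law of $b_\theta$. The parameter is a function of the path, so $\theta'=\theta$ almost surely.
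\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be an eternal $R$-coalescent. Fix an increasing sequence $s_n\to\infty$ in $R$, and a countable set $R_0\subseteq R^*$ that contains it. Let $\mathcal T$ be the tail $\sigma$-field of the sequence $X(s_n)$, and let $Q$ be the regular conditional law of $(X(s))_{s\in R_0}$ given $\mathcal T$.

Let $\varphi$ be a continuous function of finitely many of these coordinates. For large $n$, the Markov property identifies $\E(\varphi\mid X(s_m),\,m\ge n)$ with the expectation of $\varphi$ for the coalescent started from $X(s_n)$ at level $s_n$. Apply reverse martingale convergence to a countable dense family of functions $\varphi$. It follows that, almost surely, the laws of these coalescents converge to $Q$.

If $\sum_I|I|^2=\infty$, then $Q$ is the trivial law by Lemma~\ref{lem:high}(b). As $R_0$ may contain any given level, this proves (a).

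Otherwise, Lemma~\ref{lem:high} shows that $Q$ is the restriction of $\bP_{R,\theta}$ to $R_0$ for every limit point $\theta\in\overline\Theta$ of the sequence $(0,s_nX(s_n))$. By Lemma~\ref{lem:recover}, different values of $\theta$ have different restrictions. So there is only one limit point, and by compactness the sequence converges almost surely to some $\mathcal T$-measurable $\theta^*$. Since $R_0$ may contain any finite set of levels, the conditional law of $X$ given $\theta^*$ is $\bP_{R,\theta^*}$. Thus every eternal law is a mixture of the $\bP_{R,\theta}$.

Conversely, every such mixture is eternal by Lemma~\ref{lem:high}(a). By Lemma~\ref{lem:recover}, its mixing measure is the law of $\theta^*$, and is therefore unique. This proves (b) and (c).
\end{proof}

\section{Scaling limits of the uncover process}\label{sec:limits}

The processes of Theorem~\ref{thm:main} are the ones that large trees produce. The weights may be listed in any order, so the results of this section cover every order of uncovering. We write $R_n\to R$ if the distance functions of these sets converge pointwise.

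Let $p^{(n)}$ be any sequence of weight vectors, and put $a_n=\norm{p^{(n)}}_2$. Let $X^n(d_k/a_n)$ be the ranked cluster masses of the $p^{(n)}$-tree after $k$ steps, and let
\[
R_n=\{d_k/a_n:k\ge0\}\cup[1/a_n,\infty).
\]
Above level $1/a_n$, the state $X^n$ is pure dust. The gap lengths of $R_n$ are the numbers $p^{(n)}_v/a_n$. Let $\gamma^{(n)}$ list them in non-increasing order.

\begin{theorem}\label{thm:limits}
Suppose that $R_n\to R$ and $(0,\gamma^{(n)})\to(\sigma,\gamma)$ in $\Theta$. Then the gap lengths of $R$ occur among the entries of $\gamma$, with multiplicity. Let $\beta$ list the remaining entries. If $s^n_j\in R_n$ and $s_j^n\to s_j\in R^*$ for $1\le j\le r$, then
\[
\bigl(X^n(s^n_1),\dots,X^n(s^n_r)\bigr)\xrightarrow{d}\bigl(X(s_1),\dots,X(s_r)\bigr),
\]
where $X$ has law $\bP_{R,(\sigma,\beta)}$.

Every sequence of weight vectors has a subsequence that satisfies the hypotheses. The pairs $(R,\theta)$ that occur in the limit are exactly those with $\norm\theta^2+\sum_I|I|^2=1$.
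\end{theorem}

\begin{proof}
By Corollary~\ref{cor:caravans}, $X^n$ has law $\bP_{R_n,0}$. We may assume that $s_1^n\ge\dots\ge s_r^n$. As noted before~\eqref{eq:loads}, the gap lengths of $R_n$ below $s_1^n$ converge in $\ell^2$ to those of $R$ below $s_1$. The same holds below any other level of $R$, which proves the first assertion.

The bridge in the profile of level $s_1^n$ has as its jumps all entries of $\gamma^{(n)}$ except the gap lengths below $s_1^n$. By Kallenberg's theorem, it converges in distribution to $b_{(\sigma,\beta)}+B_{s_1}$. The loads between the levels $s_j^n$ are independent of it and converge by~\eqref{eq:loads}. So we can couple the profiles at all $r$ levels to converge in the sense of $\rightsquigarrow$, and Lemma~\ref{lem:limit} gives the convergence of the masses.

Subsequences exist by compactness. A limit $R$ is unbounded because the gaps of $R_n$ have length at most $1$, and the norm condition holds because $\norm{\gamma^{(n)}}_2=1$.

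Conversely, let $R$ and $\theta=(\sigma,\beta)$ satisfy the norm condition, and choose $r_n\to\infty$ in $R$. Approximate $R\cap[0,r_n]$ by a finite set with the same endpoints, within $1/n$ both in the Hausdorff metric and in the $\ell^2$-distance of the gap lengths. As weights, take first the nonzero numbers among $\beta_1,\dots,\beta_n$ and $n$ copies of $\sigma/\sqrt n$, and then the gap lengths of the finite set from the top down. The $\ell^2$-norm of this vector tends to $1$. After normalization to total weight $1$, it satisfies the hypotheses with limit $(R,\theta)$.
\end{proof}

For uniform trees we have $a_n=n^{-1/2}$, $R=[0,\infty)$ and $\theta=(1,0)$. By Vervaat's transformation~\cite{Vervaat} and Bertoin's construction~\cite{Bertoin00}, the lengths of the intervals of constancy of the running supremum of $cu-W(u)$ form, as a process in $c$, the standard additive coalescent at time $-\log c$. We obtain the joint limit of all clusters throughout the critical window of~\cite{HPW}.

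\begin{corollary}\label{cor:cayley}
Uncover $n-\floor{c\sqrt n}$ vertices of a uniform tree on $[n]$. As a process in $c>0$, the ranked cluster sizes divided by $n$ converge to the standard additive coalescent at time $-\log c$.
\end{corollary}

\subsection{Trees with given degrees}

The same limits appear for trees of a different kind. Let $c_1,\dots,c_n$ be non-negative integers with sum $n-1$, depending on $n$. Choose uniformly a rooted tree on $[n]$ in which each vertex $v$ has $c_v$ children. Put
\[
D_k=1+\sum_{v>k}c_v,\qquad a_n^2=\sum_{v}(c_v-1)^2,\qquad R_n=\{0\}\cup\{D_k/a_n:k\ge 0\}\cup[n/a_n,\infty).
\]

\begin{theorem}\label{thm:degrees}
Suppose that $a_n\to\infty$, that $R_n\to R$, and that the ranked numbers $c_v/a_n$ converge coordinatewise to $\gamma$. Put $\sigma^2=1-\norm\gamma_2^2$, and obtain $\beta$ from $\gamma$ by removing the gap lengths of $R$. Let $k_1\le\dots\le k_r$ satisfy $n-k_j=o(n)$ and $D_{k_j}/a_n\to s_j>0$. Then the ranked cluster sizes after $k_1,\dots,k_r$ steps, divided by $n$, converge jointly in distribution to $(X(s_1),\dots,X(s_r))$, where $X$ has law $\bP_{R,(\sigma,\beta)}$.
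\end{theorem}

\begin{proof}
Place vertex $v$ at $U_v$ on the circle, and let it own the arc from the preceding vertex to $U_v$. Initially every vertex is a tree by itself. At step $v$, vertex $v$ takes as its children, in order, the roots of the $c_v$ trees that follow its own tree.

Each step is a bijection between cyclically ordered plane forests: it is undone by detaching the subtrees of $v$ and inserting them after the tree of $v$. So the forest after $k$ steps is uniform among the cyclically ordered plane forests in which $v$ has $c_v1_{\{v\le k\}}$ children. In particular, the final tree has the required law. The $D_k$ trees present after $k$ steps are the clusters with their covered children attached, together with single covered vertices. Their ranked sizes differ from the ranked cluster sizes by at most $n-k$.

As in the proof of Lemma~\ref{lem:step}, the arcs owned by these trees are the intervals of constancy of the running supremum of
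\[
H^n_k(u)=\frac{D_k}{a_n}\,u-\sum_v\frac{c_v1_{\{v\le k\}}-1}{a_n}\,\chi_{U_v}(u),
\]
and consecutive trees have values $1/a_n$ apart. By the Glivenko--Cantelli theorem, the arc lengths differ from the sizes divided by $n$ by $o(1)$, uniformly.

For $k=k_1$, the sum of the squared jumps of the bridge is
\[
1-a_n^{-2}\sum_{v>k}c_v^2+2a_n^{-2}(D_k-1),
\]
which tends to $1-\sum_{I\subseteq(0,s_1)}|I|^2$. The downward jumps of the bridge have size $1/a_n$. By Kallenberg's theorem, it converges in distribution to $b_{(\sigma,\beta)}+B_{s_1}$. The later loads involve only the at most $D_{k_1}=O(a_n)$ vertices $v>k_1$ with $c_v\ge1$. By~\eqref{eq:doob}, their contribution to $H^n_{k_1}$ is negligible, and the rest of that profile is independent of the loads. Together with~\eqref{eq:loads}, this gives joint convergence of the profiles $H^n_{k_j}$ to the profiles $H_{s_j}$ of~\eqref{eq:eternal}.

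Finally, given the unordered forest, the cyclic order of its trees is uniform. The lengths of the arcs owned by the individual vertices are independent of the cyclic order of the vertices. Hence, if two samples fall into different trees, their distance in the cyclic order of the trees is uniform on $[D_k-1]$. The hypothesis of Lemma~\ref{lem:limit}(a) follows, and that lemma completes the proof.
\end{proof}

\section{Time reversal of the stable fragmentation}\label{sec:stable}

Fix $\alpha\in(1,2)$. Let $L$ be a centered stable process with L\'evy measure $\pi(dx)=Cx^{-1-\alpha}\,dx$ on $(0,\infty)$. Its normalized excursion codes the stable tree, and the jumps of the excursion correspond to the branch points. Miermont~\cite{Miermont} removes each branch point at a rate equal to the size of its jump. He shows that the masses of the components form a self-similar fragmentation of index $1/\alpha$, and that this fragmentation has the same law as the following process $\Phi$.

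Give each jump $\Delta$ of the excursion an independent exponential clock of rate $\Delta$. Delete from the path the jumps whose clocks have rung by time $t$. Then $\Phi(t)$ lists the lengths of the intervals of constancy of the running infimum of the resulting path.

Let $S_t$ be the sum of the jumps deleted by time $t$. For comparison, let $S^0$ be the increasing process with independent increments whose jumps, of size $x$ at time $t$, form a Poisson process of intensity $xe^{-tx}\pi(dx)\,dt$.

\begin{theorem}\label{thm:stable}
Let $R$ be the closure of the range of $S$. Given $S$, the process $(\Phi(t))_{t>0}$ is distributed as $(X(S_t))_{t>0}$, where $X$ is the eternal $R$-coalescent with law $\bP_{R,0}$.

The pair $(S_t,\Phi(t))$ is a Markov process in reversed time. Given its values at times $u\ge t$, the path $(S_u)_{u\le t}$ is distributed as $S^0$ conditioned on $S^0_t=S_t$, and $\Phi$ continues as the $R$-coalescent.
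\end{theorem}

In words, whenever the reversed level drops from $s$ to $s-x$, a size-biased fragment absorbs each other fragment independently with probability $x/s$. If $f_t$ is the density of $S^0_t$, such drops occur at the rate $xe^{-tx}f_t(s-x)f_t(s)^{-1}\pi(dx)$ of the reversed bridge.

\begin{proof}
The excursion is obtained from the bridge of $L$ by a cyclic shift at the time $\rho$ of its minimum, where the bridge is continuous~\cite{Chaumont}. The bridge has exchangeable increments and no Brownian part. It is therefore $b_{(0,\beta)}$ for a random sequence $\beta$ independent of the $U_i$, with $\sum\beta_i^2<\infty$ and $\sum\beta_i=\infty$. Since $\E(S_t\mid\beta)\le t\sum\beta_i^2$, the process $S$ is finite. It is also strictly increasing and unbounded, and it increases only by jumps. So $R$ is a level set whose gap lengths are the $\beta_i$.

Condition on $S$. The gaps above $S_t$ correspond to the jumps not yet deleted at time $t$. For $\theta=0$, the profile~\eqref{eq:eternal} is thus
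\[
H_{S_t}(u)=-b_{(0,\beta)}(u)+\sum_{i\text{ deleted by time }t}\beta_i\bigl(\floor{u-U_i}+1\bigr).
\]
This is the negative of the periodically extended bridge with the deleted jumps removed. The sum is non-decreasing in $u$, so $H_{S_t}(w)\le H_{S_t}(\rho)$ for $w\le\rho$. On $[\rho,\rho+1]$, the function $\overline H_{S_t}$ is therefore the running supremum started at $\rho$. Hence $X(H_{S_t})=\Phi(t)$ for all $t>0$, which is the first assertion.

For the second, attach clocks in the same way to the unconditioned process $L$ on $[0,1]$, and fix $t$. The deleted jumps then add up to a copy of $(S^0_u)_{u\le t}$. They are independent of the remaining path $L'$, which is a L\'evy process with L\'evy measure $e^{-tx}\pi(dx)$. Let $h_v$ be the density of $L_v$. On $[0,1-\varepsilon]$, the law of the bridge has density $h_\varepsilon(-L_{1-\varepsilon})/h_1(0)$ with respect to that of $L$.

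Let $S^\varepsilon$ count only the jumps located in $[0,1-\varepsilon]$, and let $\varphi$ be a bounded, uniformly continuous functional of paths on $[0,t]$. Integrating out $L'$, we find
\[
\E_{\mathrm{bridge}}\,\varphi(S^\varepsilon)=\E\bigl(\varphi(S^\varepsilon)\,g_\varepsilon(-S^\varepsilon_t)\bigr)/h_1(0),
\]
where $g_\varepsilon$ is the density of the sum of $L'_{1-\varepsilon}$ and an independent copy of $L_\varepsilon$. The characteristic function of $L'_{1/2}$ is integrable. By Fourier inversion, $g_\varepsilon$ converges uniformly to the bounded continuous density $g$ of $L'_1$. Letting $\varepsilon\to0$, we see that on $[0,t]$ the law of $S$ has density $g(-S^0_t)/h_1(0)$ with respect to that of $S^0$.

For every $t$, this density depends only on the terminal value. It follows that, given $(S_u)_{u\ge t}$, the path $(S_u)_{u\le t}$ is a bridge of $S^0$. Now $(\Phi(u))_{u\ge t}$ is a function of $(S_u)_{u\ge t}$ and of the positions of the jumps deleted after time $t$. These positions are independent of $S$, so conditioning on $(\Phi(u))_{u\ge t}$ as well does not change the law of the bridge. By the first assertion, given all of $S$ and $(\Phi(u))_{u\ge t}$, the earlier values of $\Phi$ form the $R$-coalescent started from $\Phi(t)$ at level $S_t$. Its kernels depend only on $R\cap[0,S_t]$, which proves the Markov property.
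\end{proof}

\begin{thebibliography}{99}

\bibitem{AP98}
D.~Aldous and J.~Pitman.
The standard additive coalescent.
\emph{Ann. Probab.}, 26:1703--1726, 1998.

\bibitem{AP00}
D.~Aldous and J.~Pitman.
Inhomogeneous continuum random trees and the entrance boundary of the additive coalescent.
\emph{Probab. Theory Related Fields}, 118:455--482, 2000.

\bibitem{Baur}
E.~Baur.
On a ternary coalescent process.
arXiv:1301.0409, 2013.

\bibitem{Bertoin00}
J.~Bertoin.
A fragmentation process connected to Brownian motion.
\emph{Probab. Theory Related Fields}, 117:289--301, 2000.

\bibitem{Bertoin01}
J.~Bertoin.
Eternal additive coalescents and certain bridges with exchangeable increments.
\emph{Ann. Probab.}, 29:344--360, 2001.

\bibitem{BertoinSurvey}
J.~Bertoin.
Different aspects of a model for random fragmentation processes.
arXiv:math/0502132, 2005.

\bibitem{BM}
J.~Bertoin and G.~Miermont.
Asymptotics in Knuth's parking problem for caravans.
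\emph{Random Structures Algorithms}, 29:38--55, 2006.

\bibitem{BW}
N.~Broutin and M.~Wang.
Cutting down $p$-trees and inhomogeneous continuum random trees.
\emph{Bernoulli}, 23:2380--2433, 2017.

\bibitem{CL}
P.~Chassaing and G.~Louchard.
Phase transition for parking blocks, Brownian excursion and coalescence.
\emph{Random Structures Algorithms}, 21:76--119, 2002.

\bibitem{Chaumont}
L.~Chaumont.
Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables.
\emph{Bull. Sci. Math.}, 121:377--403, 1997.

\bibitem{EP}
S.~N. Evans and J.~Pitman.
Construction of Markovian coalescents.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 34:339--383, 1998.

\bibitem{HPW}
B.~Hackl, A.~Panholzer, and S.~Wagner.
The uncover process for random labeled trees.
arXiv:2301.00664, 2023.

\bibitem{Janson}
S.~Janson.
Uncovering a graph.
arXiv:2312.13823, 2023.

\bibitem{Kallenberg}
O.~Kallenberg.
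Canonical representations and convergence criteria for processes with interchangeable increments.
\emph{Z. Wahrsch. Verw. Gebiete}, 27:23--36, 1973.

\bibitem{Miermont}
G.~Miermont.
Self-similar fragmentations derived from the stable tree II: splitting at nodes.
\emph{Probab. Theory Related Fields}, 131:341--375, 2005.

\bibitem{PitmanForests}
J.~Pitman.
Coalescent random forests.
\emph{J. Combin. Theory Ser. A}, 85:165--193, 1999.

\bibitem{PitmanLambda}
J.~Pitman.
Coalescents with multiple collisions.
\emph{Ann. Probab.}, 27:1870--1902, 1999.

\bibitem{Sagitov}
S.~Sagitov.
The general coalescent with asynchronous mergers of ancestral lines.
\emph{J. Appl. Probab.}, 36:1116--1125, 1999.

\bibitem{Vervaat}
W.~Vervaat.
A relation between Brownian bridge and Brownian excursion.
\emph{Ann. Probab.}, 7:143--149, 1979.

\end{thebibliography}

\end{document}
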